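# Second-order tracking with one convex subproblem per sample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tran Dinh, Savorgnan and Diehl track the solution of a parametric nonconvex program using one function evaluation, one adjoint and one convex subproblem per sample. They assume that the Lagrangian Hessian is close to a positive semidefinite matrix, and obtain error O(h) for parameter steps of size h. We remove that assumption. For nonlinear, second-order cone and semidefinite programs we improve the error to O(h²), with the same number of evaluations and subproblems. The bound holds for arbitrary parameter sequences, uniformly through changes of active set and rank, and its order is optimal. For a general convex constraint set accessed only through convex subproblems, Θ(log(1/h)) subproblems per sample are necessary and sufficient for error O(h²).

## 1. The problem and previous results

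Consider

$$\mathrm P(\xi):\qquad \min f(x)\quad\text{s.t.}\quad g(x)+M\xi=0,\quad x\in\Omega .$$

Here Ω ⊂ ℝⁿ is closed and convex, and f and g: ℝⁿ → ℝᵐ have locally Lipschitz second derivatives. With z = (x,y), the KKT system is 0 ∈ F_ξ(z) + N(z), where

$$F_\xi(z)=\big(\nabla f(x)+g'(x)^Ty,\ g(x)+M\xi\big),\qquad N(z)=N_\Omega(x)\times\{0\}.$$

The Jacobian F′ does not depend on ξ. Evaluating F needs one adjoint product g′(x)ᵀy, but no Jacobian of g.

A tracking method receives parameters with ‖ξ_{k+1} − ξ_k‖ ≤ h and returns points zᵏ. Its error is e_k = ‖zᵏ − z̄(ξ_k)‖, where z̄ is a σ-Lipschitz branch of KKT points.

The method of [1] solves 0 ∈ F_{ξ_{k+1}}(zᵏ) + B(z − zᵏ) + N(z), where

$$B=\begin{pmatrix}W&A^T\\A&0\end{pmatrix}.\tag{1}$$

It requires W ⪰ 0, so that this is a convex subproblem. The main theorem of [1] assumes strong regularity with constant γ, and κ = ‖B − F′(z̄)‖ < 1/(2γ). It concludes that

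$$e_{k+1}\le \alpha\,(e_k+\sigma h)+O(e_k^2+h^2),\qquad \alpha=\frac{\gamma\kappa}{1-\gamma\kappa}.\tag{2}$$

If the Lagrangian Hessian has a negative eigenvalue, W ⪰ 0 keeps κ away from zero. Then (2) gives only O(h), and it may not apply at all. For example,

$$\min\ b-a^2/2\quad\text{s.t.}\quad \begin{pmatrix}1&a\\a&b\end{pmatrix}\succeq0\tag{3}$$

is strongly regular, but γκ ≥ 1 for every W ⪰ 0. Diehl, Jarre and Vogelbusch [2] showed that SQP-type methods with conic constraints can lose superlinear convergence when bounded positive semidefinite Hessians are used.

The best related results that I know are the following.

- **Exact, possibly nonconvex subproblems.** One exact linearized generalized equation per sample gives O(h²) [3], and two give O(h⁴) [4]. Sequential semidefinite programming converges quadratically under the strong second-order condition [5]. These subproblems inherit the indefinite Hessian.
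- **Convex subproblems.** The recent contraction theorem [6] still requires a positive definite matrix close to the Hessian. For polyhedral Ω, convexification by penalizing strongly active constraints is classical. For curved cones, the methods of [7, 8] put curvature into the Hessian after replacing the cone by a reduced or polyhedral model. They treat a fixed problem.
- **Smooth solution paths.** Extrapolation gives O(hᵖ) if the path has p bounded derivatives and the corrector contracts strongly enough [9]. Semidefinite path following in [10] assumes strict complementarity. These hypotheses generally fail when the active set or rank changes.
- **Nonsmooth paths.** Semismooth* path following has a proved grid error O(h) [11].

To my knowledge, no earlier result gives a uniform O(h²) bound through rank changes with one convex subproblem per sample and an indefinite Hessian, even with exact derivatives.

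## 2. Results

Let Ξ be compact, and let z̄ = (x̄,ȳ) be a σ-Lipschitz branch of KKT points on Ξ. We assume:

**(H1) Strong regularity, with uniform constants as in [1].** There are γ and balls U, V about 0 with the following property. For each ξ ∈ Ξ and p ∈ U, the inclusion p ∈ F_ξ(z̄) + F′(z̄)(z − z̄) + N(z) has exactly one solution S(p) in z̄ + V, and S is γ-Lipschitz.

**(H2)** Each x̄(ξ) is a local minimizer of P(ξ).

Proposition 4 shows that the hypotheses of [1] imply (H2). Strict complementarity is not assumed.

Fix κ̄ ∈ (0,1/γ). Let B have the form (1), with W symmetric and **possibly indefinite**. Call (ξ,B) *allowed* if κ := ‖B − F′(z̄(ξ))‖ ≤ κ̄. The allowed pairs form a compact set.

The input of one step is an allowed pair, a point z = (x,y), and an approximation (s,q) of F_ξ(z). Put

$$e=\|z-\bar z(\xi)\|,\qquad \delta=\|(s,q)-F_\xi(z)\|,\qquad \alpha=\frac{\gamma\kappa}{1-\gamma\kappa},$$

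$$\Phi(x')=\langle s-A^Ty,x'-x\rangle+\tfrac12\langle x'-x,W(x'-x)\rangle,\qquad X=\{x'\in\Omega: q+A(x'-x)=0\}.$$

Minimizing Φ on X is the usual, possibly nonconvex, Newton subproblem. All constants below are uniform over the inputs.

### One subproblem for symmetric cones

Let Ω be the product of a Euclidean space and a symmetric cone 𝒦. For example, 𝒦 may be any product of orthants, second-order cones and semidefinite cones. With slack variables this covers nonlinear programs, nonlinear second-order cone programs and nonlinear semidefinite programs.

Write ∘ for the Jordan product, **1** for its unit, L_a b = a∘b, and Π for the projection onto Ω. For symmetric matrices, a∘b = (ab + ba)/2.

**The transfer step.** Fix ε > 0. Compute

$$\hat x=\Pi(x-s),\qquad \hat\lambda=\hat x-x+s,\qquad r=\|x-\hat x\|+\|q\|.$$

If r = 0, return z⁺ = z. Otherwise put

$$t=\Pi(\hat\lambda-\varepsilon\mathbf 1),\qquad \eta=r/\varepsilon^2,\qquad \Sigma=L_t\,(L_{\hat x}+\eta I)^{-1},$$

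with t = 0 and Σ = 0 on the free coordinates. Return the solution x⁺ and an equality multiplier y⁺ of

$$\min_{x'\in X}\ \Phi(x')-\langle t,x'\rangle+\tfrac12\langle x'-\hat x,\Sigma(x'-\hat x)\rangle+\tfrac1{2\varepsilon}\|q+A(x'-x)\|^2.\tag{4}$$

This subproblem has the same form and feasible set as the one in [1]. Only its Hessian and linear term differ. Forming them takes one spectral decomposition of x − s.

Example (3) shows the idea. Subtracting (1−ε)(b − a²) from its objective changes nothing on the boundary of the feasible set, and gives the convex function εb + (½−ε)a². Thus part of the multiplier moves into the objective, and brings curvature with it.

**Theorem 1.** *Assume (H1) and (H2). For every sufficiently small ε there are C, r₀ > 0 such that the following holds whenever e + δ ≤ r₀. If r > 0, problem (4) has a positive definite Hessian, a strictly feasible point and a unique solution. The step satisfies*

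$$\|z^+-\bar z(\xi)\|\le \alpha e+C(e^2+\delta).\tag{5}$$

Take δ = 0 and note that e ≤ e_k + σh. Then (5) is estimate (2), with the same α and **without the condition W ⪰ 0**.

In particular, B = F′(z) is now permitted, and gives ‖z⁺ − z̄‖ ≤ Ce². So convex subproblems that retain the original cone converge quadratically without strict complementarity. Two such steps per sample give the order h⁴ of [4]. This is consistent with [2], because we change the linear term and let the Hessian grow like 1/r.

### Arbitrary convex sets

Fix τ > 0 such that W + τI ⪰ I for all allowed pairs. The *ℓ-fold proximal step* starts from x₀ = x and lets x_{j+1} minimize Φ + (τ/2)‖· − x_j‖² on X. It returns x⁺ = x_ℓ and a multiplier y⁺ of the last subproblem. It makes no new evaluation of F.

**Theorem 2.** *Assume (H1) and (H2), with Ω any closed convex set. There are θ ∈ (0,1) and C, r₀ > 0 such that, for e + δ ≤ r₀ and every ℓ ≥ 1, the step is well defined. With E = αe + C(e² + δ),*

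$$\|x^+-\bar x\|\le\theta^\ell\|x-\bar x\|+2E,\qquad \|z^+-\bar z\|\le E+C\theta^\ell(\|x-\bar x\|+E).$$

### Tracking and optimality

**Theorem 3.** *Assume (H1) and (H2). Let h be sufficiently small, let (ξ_k) be any sequence in Ξ with steps at most h, and let e₀ ≤ h. After n+1 offline evaluations, one evaluation of F per sample, made before the next parameter is revealed, suffices to obtain the following for all k ≥ 1.*

1. *For Ω as in Theorem 1, e_k ≤ Ch² with one convex subproblem per sample.*
2. *For any closed convex Ω, e_k ≤ C(h² + θ^ℓ h) with ℓ convex subproblems per sample.*

**Theorem 4.** *The following worst-case lower bounds hold for deterministic methods, on families satisfying (H1) and (H2) with uniform constants. Here c > 0 is an absolute constant.*

1. *Suppose a method evaluates f, g and their derivatives at J points per sample, before the next parameter is revealed, and at a fixed number of points offline. For small h, its error is at least ch²/J².*
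2. *Suppose a method knows f, g and all parameters, but learns about Ω only by minimizing ℓ strongly convex quadratics per sample over the linearized feasible set. Its error is at least c^{2ℓ+1}h.*

So the order in Theorem 3(1) is optimal, and some use of the structure of Ω is necessary to reach it with a bounded number of subproblems.

The upper bounds are local and assume exact subproblem solutions, as in [1]. The constants in Theorem 3 depend on n.

## 3. Consequences of strong regularity

In this section Ω is any closed convex set. Write W̄ and Ā for the blocks of F′(z̄), and put v̄ = −∇f(x̄) − Āᵀȳ ∈ N_Ω(x̄).

We use Robinson's perturbation theorem [12, 13] in the following form. Suppose T⁻¹ has a single-valued γ-Lipschitz localization around (0,z̄). Suppose D(z̄) = 0 and D is κ′-Lipschitz near z̄, with γκ′ < 1. Then (T+D)⁻¹ has such a localization with constant γ/(1−γκ′).

**Lemma 1.** *Assume (H1), and let (ξ,B) be allowed. Let x_j → x̄ be local minimizers of C¹ problems min{f_j : g_j = 0, x ∈ Ω}. Suppose g_j′(x_j) → A and ∇f_j(x_j) → −v̄ − Aᵀȳ. Then multipliers exist for large j, and every choice of them converges to ȳ.*

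*Proof.* Fritz John multipliers exist at each x_j. Let (y₀,y), with y₀ ≥ 0, be any limit of such multipliers normalized to length one. Then y₀(v̄ + Aᵀȳ) − Aᵀy ∈ N_Ω(x̄). Adding (1−y₀)v̄ gives v̄ − Aᵀw ∈ N_Ω(x̄), where w = y − y₀ȳ.

By convexity, v̄ − νAᵀw ∈ N_Ω(x̄) for ν ∈ [0,1]. Hence (x̄, ȳ + νw) = S(ν(Ā−A)ᵀw, 0) for small ν. This gives ‖w‖ ≤ γκ‖w‖, so w = 0. Every limit therefore has y₀ > 0 and y/y₀ = ȳ. ∎

Let F̃(z′) = (s,q) + B(z′ − z). The KKT system for minimizing Φ on X is 0 ∈ F̃(z′) + N(z′).

**Lemma 2.** *For small e + δ this system has a solution z^N with*

$$\|z^N-\bar z\|\le\alpha e+C(e^2+\delta).$$

*If p ∈ F̃(z′) + N(z′), and (z′,p) lies within a fixed small distance of (z̄,0), then ‖z′ − z^N‖ ≤ C‖p‖.*

*Proof.* The map R(z′) = F_ξ(z̄) + F′(z̄)(z′−z̄) − F̃(z′) is κ-Lipschitz, and ‖R(z̄)‖ ≤ κe + Ce² + δ. So z′ ↦ S(R(z′)) is a γκ-contraction of the closed ball about z̄ of radius γ‖R(z̄)‖/(1−γκ). Its fixed point is z^N. For the last claim, subtract z^N = S(R(z^N)) from z′ = S(R(z′) + p). ∎

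The next lemma draws on the ideas of tilt stability [14] and variational sufficiency [15]. We need it for every allowed matrix.

**Lemma 3.** *There are ρ, μ, r₁ > 0 such that, for every allowed pair,*

$$\langle v-v',x-x'\rangle+\langle x-x',(W+\rho A^TA)(x-x')\rangle\ge\mu\|x-x'\|^2\tag{6}$$

*for all (x,v) and (x′,v′) in the graph of N_Ω within distance r₁ of (x̄,v̄).*

*Proof.* Fix Γ > γ/(1−γκ̄). Choose ρ > max{2Γ, (‖W‖+1)Γ²} for all allowed pairs. Fix ξ. Call a symmetric matrix Q *μ-good* if (6), with Q in place of W + ρAᵀA, holds on some neighborhood of (x̄,v̄).

For allowed B, consider

$$\mathrm{QP}_B:\quad\min\ -\langle\bar v+A^T\bar y,x-\bar x\rangle+\tfrac12\langle x-\bar x,W(x-\bar x)\rangle\quad\text{s.t.}\quad A(x-\bar x)=0,\ x\in\Omega.$$

Both P(ξ) and QP_B have the KKT point z̄ with normal v̄. By the perturbation theorem, their inverse KKT maps have Γ-Lipschitz localizations z(p,u). Here p perturbs stationarity and u perturbs the equality.

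**(a)** *If x̄ is a local minimizer of one of these problems, with derivative blocks W and A, then W + ρAᵀA is 1/(4Γ)-good.*

Write that problem as min{f : g = 0, x ∈ Ω}, and put x_u = x(0,u). By Lemma 1, any local minimizer of f on {g = u} ∩ Ω that is close enough to x̄ equals x_u. Taking u = 0 shows that x̄ is a strict local minimizer.

Choose a closed ball D about x̄ on which it is the unique minimizer. For small u, the minimizers on {g = u} ∩ Ω ∩ D exist and tend to x̄ as u → 0, because x_u is feasible and tends to x̄. They therefore equal x_u.

Let ψ = f + ⟨ȳ,g⟩ + (ρ/2)‖g‖². For x ∈ Ω near x̄ and u = g(x), Taylor's formula and ⟨−v̄, x_u − x̄⟩ ≥ 0 give

$$\psi(x)\ge\psi(x_u)\ge f(\bar x)+\tfrac12\big(\rho-(\|W\|+1)\Gamma^2\big)\|u\|^2 .$$

Together with strictness for u = 0, this makes x̄ a strict local minimizer of ψ on Ω.

For (x,v) in the graph of N_Ω near (x̄,v̄), put p = ∇ψ(x) + v, u = g(x) and y = ȳ + ρu. Then (x,y) = z(p,u). The differences between two such points satisfy ‖Δz‖ ≤ Γ(‖Δp‖ + ‖Δy‖/ρ). Hence

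$$\|\Delta x\|\le2\Gamma\|\Delta p\|.\tag{7}$$

Let ψ*(p) = max{⟨p,x⟩ − ψ(x) : x ∈ Ω ∩ D′}, where D′ is a small closed ball about x̄. As p → 0 the maximizers tend to x̄, so they are stationary on Ω. By (7), the maximizer is unique and is the only stationary point near x̄.

Thus the convex function ψ* has the 2Γ-Lipschitz gradient p ↦ x near 0. The Baillon–Haddad inequality, whose proof by the descent lemma is local, gives ⟨Δp,Δx⟩ ≥ ‖Δx‖²/(2Γ) near 0. Since ∇²ψ is continuous and ∇²ψ(x̄) = W + ρAᵀA, claim (a) follows.

**(b)** *If Q = W + ρAᵀA is μ′-good for some μ′ > 0, then x̄ is a local minimizer of QP_B.*

Let χ(x) = −⟨v̄, x−x̄⟩ + ½⟨x−x̄, Q(x−x̄)⟩. It agrees with the objective of QP_B on the feasible set. Take ν > ‖Q‖, and let Tx minimize χ + (ν/2)‖· − x‖² on Ω. The map T is continuous and fixes x̄.

For x near x̄, goodness gives μ′‖Tx − x̄‖² ≤ ν⟨x − Tx, Tx − x̄⟩. Therefore ‖Tx − x̄‖ ≤ ν‖x − x̄‖/(ν+μ′). For x ∈ Ω near x̄, the iterates Tʲx converge to x̄, and χ does not increase along them. So χ(x) ≥ χ(x̄).

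**(c)** *Continuation.* By (H2) and (a), W̄ + ρĀᵀĀ is 1/(4Γ)-good. Move from F′(z̄) to B along a segment, in finitely many steps that each change W + ρAᵀA by at most 1/(8Γ). After each step the matrix is 1/(8Γ)-good. By (b) and (a), it is again 1/(4Γ)-good.

Finally, take μ = 1/(8Γ). The neighborhood found for one allowed pair then serves all nearby pairs. Compactness gives a uniform r₁. ∎

**Proposition 4.** *Assume (H1). If some allowed pair (ξ,B) has W ⪰ 0, then x̄(ξ) is a local minimizer.*

*Proof.* We have W̄ ⪰ −κI. Choose ν ∈ (κ,1/γ). Expanding the Lagrangian shows that x̄ uniquely minimizes f + (ν/2)‖· − x̄‖² over the feasible points in a small closed ball.

For feasible x near x̄, let x′ minimize f + (ν/2)‖· − x‖² over the same set. As x → x̄ we have x′ → x̄, and by Lemma 1 its multiplier tends to ȳ. The inverse KKT map is locally (1/ν)-Lipschitz, so ‖x′ − x̄‖ ≤ ‖x − x′‖. Hence

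$$f(x)\ge f(x')+\tfrac\nu2\|x'-x\|^2\ge f(x')+\tfrac\nu2\|x'-\bar x\|^2\ge f(\bar x).\qquad∎$$

**Proof of Theorem 2.** The set X contains x^N. The map x_j ↦ x_{j+1} is τ-Lipschitz and fixes x^N. Suppose e, δ and ‖x_j − x̄‖ are small. By Lemma 1 and compactness, a multiplier y_{j+1} exists, and any such multiplier is uniformly close to ȳ.

Subtract the stationarity conditions at z_{j+1} and z^N, and apply (6). Since A(x_{j+1} − x^N) = 0,

$$\mu\|x_{j+1}-x^N\|^2\le\tau\langle x_j-x_{j+1},x_{j+1}-x^N\rangle .$$

Thus ‖x_{j+1} − x^N‖ ≤ θ‖x_j − x^N‖ with θ = τ/(τ+μ), and the argument can be repeated for every j. Lemma 2 gives

$$\|z_\ell-z^N\|\le C\tau\|x_\ell-x_{\ell-1}\|\le C'\theta^\ell\|x-x^N\|.$$

Both claims now follow from ‖z^N − z̄‖ ≤ E. ∎

## 4. Proof of Theorem 1

We may assume Ω = 𝒦. To see this, translate the free coordinates so that they are at least 1 along the branch, and declare them nonnegative. Locally this changes neither the hypotheses nor the data of the step. The new bounds are inactive at the solution found below, so by convexity they can be dropped again.

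We use three standard facts about Euclidean Jordan algebras [16].

**(J1)** Each L_a is self-adjoint. We have −λ ∈ N_𝒦(x) exactly when x, λ ∈ 𝒦 and ⟨x,λ⟩ = 0. Call such a pair *complementary*. It satisfies x∘λ = 0 and has a common Jordan frame (c_i).

**(J2)** A frame gives an orthogonal Peirce decomposition into spaces V_ij, i ≤ j. For a = ∑a_i c_i, the operator L_a acts on V_ij as the scalar (a_i + a_j)/2. For any index set I, the sum of the V_ij with i,j ∈ I is a subalgebra. It contains the positive and negative parts of its elements.

**(J3)** The operator exp(L_a) maps 𝒦 onto itself. So if (x,λ) is complementary, then so is (exp(L_a)x, exp(−L_a)λ).

The pair (x̂,λ̂) is complementary, by Moreau's decomposition. In its frame, t_i = max{λ̂_i − ε, 0}, and Σ acts on V_ij as (t_i + t_j)/(x̂_i + x̂_j + 2η). Therefore

$$\Sigma\succeq0,\qquad\|\Sigma\|\le C/\eta,\qquad\|L_{\hat x}\Sigma\|\le C,\qquad L_t-L_{\hat x}\Sigma=\eta\Sigma.\tag{8}$$

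Put λ̄ = −v̄. Since Π is nonexpansive, r, ‖x̂ − x̄‖ and ‖λ̂ − λ̄‖ are all O(e+δ).

**Lemma 5.** *There are ε₀, c > 0 with the following property. Let (ξ,B) be allowed, let (x̂,λ̂) be complementary and within ε₀ of (x̄,λ̄), and let 0 < ε, η ≤ ε₀. Then*

$$\|L_{\hat x}A^Ty\|\ge c\|y\|\ \text{ for all }y,\qquad W+\rho A^TA+\Sigma\succeq\tfrac\mu2I.\tag{9}$$

*Proof.* For the first claim, by compactness it suffices to show that L_x̄Aᵀy = 0 implies y = 0. By (J2), Aᵀy = n₊ − n₋ with n_± ∈ 𝒦 ∩ ker L_x̄. For small ν > 0, both λ̄ + νn_± are complementary to x̄. Thus

$$(\bar x,\bar y+\nu y)=S(\nu(\bar A^Ty-n_+),0),\qquad \bar z=S(-\nu n_-,0).$$

It follows that ‖y‖ ≤ γ‖(Ā−A)ᵀy‖ ≤ γκ‖y‖, so y = 0.

For the second claim, write Q = W + ρAᵀA and R = L_x̂ + ηI. Since Σ ⪰ 0 and ΣR = L_t, expanding ⟨d−Ra, Σ(d−Ra)⟩ ≥ 0 gives

$$\langle d,\Sigma d\rangle\ge2\langle d,L_ta\rangle-\langle Ra,L_ta\rangle\quad\text{for all }a,d.$$

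Suppose the claim fails for a sequence ε₀ → 0. Passing to a limit, we obtain an allowed pair and a unit vector d with

$$\langle d,Qd\rangle+2\langle d,\bar\lambda\circ a\rangle-\langle\bar x\circ a,\bar\lambda\circ a\rangle\le\mu/2\quad\text{for all }a.\tag{10}$$

Write d = x̄∘a₀ + b with b ∈ ker L_x̄. The operators L_x̄ and L_λ̄ commute and are positive semidefinite. Taking a = νb in (10) and letting ν → ∞ gives λ̄∘b = 0. Taking a = a₀ then gives ⟨d,Qd⟩ + ⟨d, λ̄∘a₀⟩ ≤ μ/2.

By (J2), b = b₊ − b₋ with b_± ∈ 𝒦 orthogonal to λ̄. Apply (6), with v = −λ, to the complementary pairs

$$\big(\exp(\nu L_{a_0})(\bar x+\nu b_+),\ \exp(-\nu L_{a_0})\bar\lambda\big)\quad\text{and}\quad(\bar x+\nu b_-,\bar\lambda).$$

Their differences are Δx = νd + O(ν²) and Δv = νλ̄∘a₀ + O(ν²). Letting ν ↓ 0 gives ⟨d,Qd⟩ + ⟨d, λ̄∘a₀⟩ ≥ μ, a contradiction. ∎

If r = 0, then z solves the model inclusion, and Lemma 2 proves (5). So let r > 0. Take ε ≤ min{ε₀, 1/ρ, 1}, and take e + δ small enough that Lemma 5 applies. The Hessian of (4) is then positive definite.

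The last term of (4) vanishes on X together with its gradient. We may therefore replace its coefficient 1/ε by ρ without changing solutions or multipliers. Call the resulting objective Ψ.

Put λ⁰ = λ̂ − t. Its eigenvalues are min{λ̂_i, ε}, so it is complementary to x̂. In Steps 1 and 2 we use only η ≥ r, and **the constants do not depend on ε**.

**Step 1: existence and a rough bound.** By (9), AL_x̂ has a bounded right inverse. So there is a = O(r) for which x° = x̂ + x̂∘a + r**1** satisfies the equality in X. Since x° = exp(L_a)x̂ + r**1** + O(r²), it lies in the interior of 𝒦. Hence (4) has a unique solution x⁺ and a multiplier y⁺.

Put d = x⁺ − x̂. We have

$$Ad=O(r),\qquad \langle\lambda^0,d\rangle\ge0,\qquad \nabla\Psi(\hat x)=\lambda^0-A^Ty+O(r).$$

Strong convexity gives

$$\tfrac\mu4\|d\|^2-Cr(1+\|d\|)\le\Psi(x^+)-\Psi(\hat x)\le\Psi(x^\circ)-\Psi(\hat x)\le Cr+Cr^2/\eta .$$

Thus ‖d‖ ≤ C√r.

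**Step 2: the step has size O(r).** Define

$$\lambda^+=s+W(x^+-x)+A^T(y^+-y),\qquad \lambda'=\lambda^+-t+\Sigma d.$$

The KKT conditions of (4) say that (x⁺,λ′) is complementary. Put

$$w=\lambda^+-\hat\lambda=Wd+A^T(y^+-y)+O(r),\qquad w'=\lambda'-\lambda^0=w+\Sigma d,$$

and Y = r + ‖y⁺ − y‖. Comparing the complementary pairs (x⁺,λ′) and (x̂,λ⁰) gives

$$\langle d,w'\rangle\le0,\qquad \hat x\circ w'+\lambda^0\circ d=-d\circ w'.\tag{11}$$

The inequality in (11) and Ad = O(r) imply ⟨d,(W + ρAᵀA + Σ)d⟩ ≤ Cr(Y + ‖d‖). By (9),

$$\|d\|^2+\langle d,\Sigma d\rangle\le CrY.\tag{12}$$

Hence ‖Σd‖² ≤ ‖Σ‖⟨d,Σd⟩ ≤ CY, and so ‖w′‖ ≤ C(1+Y).

The identity in (11), together with (8), now gives ‖x̂∘w‖ ≤ C‖d‖(1+Y). By the first part of (9),

$$Y\le Cr+C\|d\|(1+Y).$$

By Step 1, the term C‖d‖Y can be absorbed into the left side. Then (12) gives Y ≤ Cr + C√(rY). Therefore

$$Y+\|d\|+\|w\|\le Cr.\tag{13}$$

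**Step 3: w′ = O(r).** Let V₁ be the sum of the spaces V_ij with t_i + t_j > 0. On V₁ we have L_{λ⁰} ⪰ (ε/2)I, and Σ vanishes on V₁^⊥.

Define T = ΣL_{λ⁰}⁻¹ on V₁ and T = 0 on V₁^⊥. Then Σ = TL_{λ⁰}, TL_x̂ ⪰ 0, and ‖T‖ ≤ C/(εη) = Cε/r. Substituting (11) into w′ = w + T(λ⁰∘d) gives

$$(I+TL_{\hat x})w'=w-T(d\circ w').$$

By (13), ‖w′‖ ≤ Cr + Cε‖w′‖, with C independent of ε. Fix ε with Cε ≤ ½. Then w′ and Σd = w′ − w are O(r).

From now on constants may depend on ε. By (8) and (11),

$$\hat x\circ w+\hat\lambda\circ d=-d\circ w'+\eta\Sigma d=O(r^2).\tag{14}$$

**Step 4: (x⁺,λ⁺) is within O(r²) of a complementary pair.** Without strict complementarity this does not follow from (14) alone. We apply two automorphisms to the exactly complementary pair (x⁺,λ′).

Let b = ∑_{t_i>0} log(λ̂_i/ε)c_i. Then exp(−L_b)x̂ = x̂, exp(L_b)λ⁰ = λ̂, and L_b vanishes on V₁^⊥. By (J3), the pair

$$\tilde x=\exp(-L_b)x^+=\hat x+\tilde d,\qquad \tilde\lambda=\exp(L_b)\lambda'=\hat\lambda+\tilde w$$

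is complementary. Here d̃ = exp(−L_b)d and w̃ = exp(L_b)w′ are O(r). Hence x̂∘w̃ + λ̂∘d̃ = −d̃∘w̃ = O(r²).

The vectors u = d − d̃ and v = w − w̃ = (w′ − w̃) − Σd lie in V₁ and are O(r). Subtracting the last identity from (14) gives

$$\hat x\circ v+\hat\lambda\circ u=O(r^2).$$

On V₁, the operator G = L_x̂ + L_λ̂ is at least (ε/2)I and commutes with L_x̂. Put a = G⁻¹(u − v) ∈ V₁, so that a = O(r). Then G(x̂∘a − u) = −(x̂∘v + λ̂∘u). Consequently

$$\hat x\circ a=u+O(r^2),\qquad\hat\lambda\circ a=-v+O(r^2).$$

The pair x* = exp(L_a)x̃, λ* = exp(−L_a)λ̃ is complementary, and

$$x^*=\tilde x+u+O(r^2)=x^++O(r^2),\qquad\lambda^*=\tilde\lambda+v+O(r^2)=\lambda^++O(r^2).$$

**Conclusion.** We have F̃(z⁺) = (λ⁺,0). So F̃ + N contains a vector of size O(r²) at the point (x*,y⁺). Lemma 2 gives ‖z⁺ − z^N‖ ≤ Cr². Since r = O(e+δ), the bound on z^N in Lemma 2 proves (5). ∎

## 5. Proof of Theorem 3

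Because W may now be indefinite, we can make κ = O(h). We spread a finite-difference computation over several samples, in the spirit of multi-level real-time iterations [17].

Divide the samples into blocks of length n+1, and let u be the first iterate of a block. During the block, evaluate F at u and at the n points obtained by adding h to one x-coordinate of u, one point per sample. The dependence of F on ξ is known, so this needs no future parameter.

The difference quotients approximate the first n columns of F′(u). Symmetrizing the upper block gives a matrix B of the form (1) with ‖B − F′(u)‖ ≤ Ch. Throughout the next block, take the step from zᵏ using this B and

$$(s,q)=F_{\xi_{k+1}}(u)+B(z^k-u).$$

For the first block, build the same model offline at u = z⁰.

Suppose e_j ≤ C₂h for all j ≤ k. The current base point u is at most 2n+2 samples old. So u, zᵏ and z̄(ξ_{k+1}) are within O(h) of one another. Therefore

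$$e=O(h),\qquad\kappa=O(h),\qquad\delta=O(h^2),\qquad \alpha e+C(e^2+\delta)=O(h^2),$$

with constants that depend on C₂ but not on k. In particular, the pair (ξ_{k+1},B) is allowed for small h.

For part 1, take C₂ = 1. Theorem 1 gives e_{k+1} ≤ Ch² ≤ h, which closes the induction.

For part 2, let C be the constant of Theorem 2. Put C₁ = (σ+1)/(1−θ) and C₂ = C(C₁+σ) + 1. Add ‖xᵏ − x̄(ξ_k)‖ ≤ C₁h to the induction hypothesis. For small h, Theorem 2 gives

$$\|x^{k+1}-\bar x(\xi_{k+1})\|\le\theta(C_1+\sigma)h+O(h^2)\le C_1h,$$

$$e_{k+1}\le C\theta^\ell(C_1+\sigma)h+O(h^2)\le C_2h.$$

This closes the induction and proves the bound. ∎

## 6. Proof of Theorem 4

Fix a smooth function β supported in (−1,1), with |β″| ≤ ½, |β‴| ≤ 1, and β(a) = −3ca on [−½,½], where 0 < c ≤ 1/8. Such a function exists for small c.

Let N = ⌊1/(2h)⌋. In both parts the large error occurs at a time k ∈ (N,2N], so it is not an initial transient.

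### Part 1

Take Ω = ℝ², and minimize ½(a−ζ)² + ψ(a) subject to ζ = ξ, where |ψ″| ≤ ½ and |ψ‴| ≤ 1. The hypotheses hold with uniform constants.

Run the method with ψ = 0. Let I_k = (kh/2, (k+1)h/2). Choose ξ_k as the midpoint of a longest open subinterval of I_k that contains no a-coordinate evaluated so far. The parameter steps are at most h.

For small h, there are at most 3JN evaluations up to time 2N, including the offline ones. So some I_k with N < k ≤ 2N contains at most 3J of them. Its chosen subinterval has half-length w ≥ h/(16J).

The two functions ψ_±(a) = ±w³β((a−ξ_k)/w) produce the same observations as ψ = 0 before the output zᵏ. So they produce the same output.

Their solutions are the roots of a − ξ_k + ψ_±′(a). These two functions have slopes in [½,3/2] and take the values ∓3cw² at ξ_k. The roots therefore lie on opposite sides of ξ_k, each at distance at least 2cw². One of the two errors is at least 2cw² ≥ ch²/(128J²). This proves part 1 after decreasing the constant.

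### Part 2

Minimize b − a²/2 − ζa subject to ζ = ξ and (a,b,ζ) ∈ epi φ × ℝ. Here φ is smooth, 3/2 ≤ φ″ ≤ 5/2, and φ(a) = a² outside [0,2].

For a small perturbation (p₁,…,p₄), the KKT system is

$$\zeta=\xi+p_4,\qquad(1-p_2)\varphi'(a)-a=\zeta+p_1,\qquad b=\varphi(a),\qquad y=a+p_3.$$

So (H1) and (H2) hold uniformly for ξ ∈ [0,1]. At ξ_k = kh, the solution minimizes the strongly convex function G_k(a) = φ(a) − a²/2 − ξ_k a. After ζ is eliminated, a query asks for the minimizer of a strongly convex quadratic Q over epi φ.

*The adversary.* For each k ∈ (N,2N] we maintain an *active interval* [m−w, m+w], on which G_k = const + (a−m)²/2. Initially φ(a) = a², m = ξ_k and w = h/3. The intervals are disjoint.

To *refine* an interval, replace φ by one of

$$\varphi_\pm(a)=\varphi(a)\pm w^2\beta((a-m)/w).$$

The new active interval I_± has center m ± 3cw and half-length w′ = cw. It lies in the middle half of the old interval. The form of G_k on the active interval and the bounds on φ″ are preserved. The two choices give the same minimum value of G_k.

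If a query's minimizer for the current φ lies over no active interval, return it. Otherwise it lies over an active interval I. Let X_± = (a_±,b_±) be the minimizers for the two refinements of I. Both a_± lie in I, since otherwise X_± would be a local, hence the unique, minimizer for the unrefined φ.

*We cannot have both a₊ ∈ I₊ and a₋ ∈ I₋.* Suppose we did. Then D = |a₊ − a₋| ≥ 4w′. Because the minimum values of G_k are equal,

$$\varphi_+(a_+)-\varphi_-(a_-)-\varphi_-'(a_-)(a_+-a_-)\ge \tfrac12D^2-\tfrac12w'^2-w'D>0 .$$

The gradient ∇Q(X₋) is a nonnegative multiple of (−φ₋′(a₋), 1), and it is zero unless b₋ = φ₋(a₋). Hence ⟨∇Q(X₋), X₊ − X₋⟩ ≥ 0. By symmetry, ⟨∇Q(X₊), X₋ − X₊⟩ ≥ 0. Adding these inequalities contradicts the strong convexity of Q.

So we can refine I with a sign for which the minimizer lies over no active interval, and return that minimizer. Later refinements do not change φ near its a-coordinate, so the answer remains correct.

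*The count.* Each query causes at most one refinement. After 2N samples, one of the N intervals has been refined at most 2ℓ times. Its half-length is w ≥ c^{2ℓ}h/3.

Both further refinements of this interval agree with all answers given, so they yield the same outputs. Their true solutions have a = m ± 3cw. For one of them the error is at least 3cw ≥ c^{2ℓ+1}h. ∎

**Credit for ingredients.** The operator Σ is a regularized form of the "sigma term" in second-order optimality conditions [18]. Scaling a penalty by the KKT residual is borrowed from stabilized SQP [19]. The step in Theorem 2 is the classical proximal point iteration, applied to the Newton model.
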